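\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\begin{center}
{\LARGE\bf Bounding field excursions by boundary data\\[4pt] with applications to cosmology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gravitational focusing limits how far scalar fields can move in moduli space. The field excursion bound (FEB) of Herderschee and Wall quantifies this on a single light ray, but evaluating it requires the redshift along the ray, and hence the geometry between its endpoints. This work derives bounds that use only boundary data and constrain entire regions. Given a hypersurface foliated by expanding surfaces, the spacetime volume behind it in which the fields are displaced by at least $s$ is at most $\cV e^{-\kappa s}$. Here $\cV$ is a local integral over the hypersurface, and $\kappa=4\sqrt{3\pi G_{\rm N}}$ in four dimensions. Both the exponent and the prefactor are optimal. The matter assumptions are those of the FEB, and neither symmetry nor cosmic censorship is needed. In inhomogeneous cosmology, a companion inequality extends the known bound from one point of the initial slice to all but an exponentially small fraction of it, and removes the mean convexity assumption. The proposed quantum FEB is shown to fail at first order around a conformal vacuum. By contrast, wherever the conformal quantum null energy condition holds, the volume bound is corrected only at second order.
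\end{abstract}

\tableofcontents

\section{Introduction}

A theory of gravity can have many vacua, labeled by the values of scalar fields. To visit a distant vacuum, whether in a laboratory or in the early universe, one must create field gradients, and these gradients gravitate. Nicolis found that, in the Newtonian regime, the size of the apparatus must grow exponentially with the field distance \cite{Nicolis}. Similar scaling occurs for extremal black holes \cite{DMV}. Draper and Farkas conjectured that a localized, (meta)stable excursion is generally bounded by the logarithm of its size in cutoff units \cite{DF}.

Herderschee and Wall obtained a nonlinear result without symmetry \cite{HW}. If the other matter obeys the null energy condition (NEC), and the expansion $\theta$ of a null congruence keeps its sign along a generator, their field excursion bound (FEB) reads
\begin{equation}\label{FEB}
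\kappa_0\, d(X_1,X_2)\le\left|\log\frac{\theta_2}{\theta_1}\right| ,\qquad \kappa_0=4\sqrt{\frac{2\pi}{D-2}}\ ,
\end{equation}
where $d(X_1,X_2)$ is the moduli space distance between the field values at the two ends.

The constant in Eq.~\eqref{FEB} is optimal, but the bound has two limitations, both noted in Ref.~\cite{HW}. First, $\theta_1$ and $\theta_2$ refer to a common affine parameter, so their ratio cannot be computed from data at the endpoints. An endpoint bound in terms of areas was considered there, and it fails near naked singularities. Second, the FEB concerns one ray. Applied to inhomogeneous inflation, under an additional mean convexity assumption, it constrains the fields at one point of the initial slice.

In this paper we remove both limitations by bounding the \emph{volume} in which a large excursion occurs. The volume excursion bound (VEB) says that this volume decays exponentially with the field distance, with a coefficient fixed by local data on a hypersurface that the light rays eventually cross. The slice excursion bound (SEB) does the same at one instant of time. For localized experiments, the VEB gives a nonlinear version of the exponential scaling of Refs.~\cite{Nicolis,DF}, with spacetime volume as the measure of size. For inflation, we obtain the inequality of Ref.~\cite{HW}, with the same constant, as an exponential average over the whole initial slice. We also obtain a version in which e-folds are defined by the ratio of the volumes of two slices.

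The geometric method descends from the Heintze--Karcher inequality \cite{HK}, which bounds a volume by a boundary integral of the inverse mean curvature. Versions are known for warped products \cite{Brendle} and for spacetimes with a conformal Killing--Yano form \cite{WWZ}. Lorentzian volume comparison under timelike curvature bounds was developed in Refs.~\cite{TG,Braun}. We apply the method to a one-parameter family of null hypersurfaces, and use the scalar stress tensor to insert an exponential weight.

Section~\ref{sec:main} states and proves the two bounds. Section~\ref{sec:local} treats localized experiments and naked singularities. Section~\ref{sec:inflation} turns to inflation, where we also establish optimality. Quantum corrections are the subject of Section~\ref{sec:quantum}, and Section~\ref{sec:disc} lists open questions. Appendix~\ref{app} deals with crossing light rays.

\medskip
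\noindent\textbf{Notation}: The signature is mostly plus, $G_{\rm N}=1$, and $n=D-2\ge1$. The metric and fields are smooth. A prime denotes $d/d\lambda$, where $\lambda$ is an affine parameter increasing to the future.

\section{The volume excursion bound}\label{sec:main}

We work in the Einstein frame, with action
\begin{equation}
S=\int d^Dx\sqrt{-g}\left[\frac{R}{16\pi}-\frac12G_{AB}(\phi)\,\partial_\mu\phi^A\partial^\mu\phi^B-V(\phi)+\mathcal L_{\rm other}\right].
\end{equation}
The positive definite metric $G_{AB}$ and the potential are arbitrary, and the stress tensor of $\mathcal L_{\rm other}$ obeys the NEC. For a surface-orthogonal null congruence, the Raychaudhuri equation then gives
\begin{equation}\label{ray}
\theta'\le-\frac{\theta^2}{n}-8\pi|\phi'|^2,\qquad |\phi'|^2=G_{AB}\,\phi'^A\phi'^B .
\end{equation}

By a \emph{screen} we mean a spacelike or timelike hypersurface $\cS$, foliated by spacelike codimension-two leaves, together with a smooth choice of future null normal $k$ to the leaves. We normalize $|k\cdot N|=1$, where $N$ is the unit normal to $\cS$. Let $B\subset\cS$ be a region on which the expansion of the leaves along $k$ is positive, and define
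\begin{equation}\label{defs}
\cV=\frac{D-2}{D-1}\int_B\frac{dS}{\theta}\ ,\qquad \kappa=\sqrt{D-1}\,\kappa_0=4\sqrt{\frac{2\pi(D-1)}{D-2}}\ .
\end{equation}
Here $dS$ is the induced volume element. The quantity $\cV$ is a spacetime volume, and it depends only on the induced metric, extrinsic curvature and foliation of $B$.

Follow the null geodesic with tangent $k$ into the past from each point of $B$, until it reaches a focal point or ceases to exist. Call the region swept out $\Omega$. The displacement of the fields from their values on the screen is
\begin{equation}
\Delta\phi(x)=\inf_{y\in B}d\big(\phi(x),\phi(y)\big).
\end{equation}
Our main result is
\begin{quote}
\textbf{VEB}: For every $s\ge0$ and every $0\le\alpha<1$,
\begin{align}
\Vol\{x\in\Omega:\ \Delta\phi(x)\ge s\}&\le\cV\,e^{-\kappa s},\label{tail}\\
\int_\Omega d^Dx\sqrt{-g}\;e^{\alpha\kappa\Delta\phi}&\le\frac{\cV}{1-\alpha^2}\ .\label{moment}
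\end{align}
\end{quote}
No causality condition is assumed. Intuitively, a beam traced backward through a large excursion is focused so strongly that it has little volume left to sweep out.

\paragraph{The Volume Element.} Write $\Phi(y,\lambda)=\exp_y(\lambda k)$ for $y\in\cS$ and $\lambda\le0$. Choose an orthonormal frame $e_0,e_1,\dots,e_n$ of $\cS$ at $y$, with $e_1,\dots,e_n$ tangent to the leaf, and let $J_0,\dots,J_n$ be the images of these vectors under $d\Phi$. Each is a variation through affinely parameterized null geodesics, so its inner product with $k$ is constant along the ray. Thus $|k\cdot J_0|=1$, and $k\cdot J_a=0$ for $a\ge1$. The Gram determinant of $(k,J_0,\dots,J_n)$ is therefore $-\det(J_a\cdot J_b)$, which gives
\begin{equation}\label{jac}
\Phi^*\big(\sqrt{-g}\,d^Dx\big)=\cA\,d\lambda\,dS,\qquad \cA=\sqrt{\det(J_a\cdot J_b)}\ .
\end{equation}
The area element satisfies $\cA(0)=1$ and $\cA'=\theta\cA$. No redshift factor appears in Eq.~\eqref{jac}. This is why the final bound is independent of the intervening geometry.

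\paragraph{Proof of the VEB.} Fix a ray ending in $B$. By Eq.~\eqref{ray}, $\theta$ stays positive toward the past. Define
\begin{equation}
F=\frac{n}{n+1}\frac{\cA}{\theta},\qquad v=\sqrt{\frac{8\pi n}{n+1}}\,\frac{|\phi'|}{\theta},\qquad L(\lambda)=\int_\lambda^0|\phi'|\,d\tilde\lambda .
\end{equation}
Since $L$ is the length of a path in moduli space, $\Delta\phi\le L$. Equations~\eqref{ray} and \eqref{defs} imply
\begin{equation}\label{Fprime}
F'=\frac{n}{n+1}\,\cA\left(1-\frac{\theta'}{\theta^2}\right)\ge\cA\,(1+v^2),\qquad \kappa|\phi'|F=2v\cA .
\end{equation}
Completing the square, we find
\begin{equation}\label{master}
\left(e^{\alpha\kappa L}F\right)'\ge e^{\alpha\kappa L}\cA\left[1-\alpha^2+(v-\alpha)^2\right].
\end{equation}
For $\alpha<1$, integrate along the ray and use $F>0$ at the lower limit:
\begin{equation}
(1-\alpha^2)\int e^{\alpha\kappa L}\cA\,d\lambda\le F(0).
\end{equation}
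Now integrate over $B$, using Eq.~\eqref{jac} and $\int_BF(0)\,dS=\cV$. A point lying on several rays is only overcounted, so Eq.~\eqref{moment} follows.

For $\alpha=1$, Eq.~\eqref{master} says that $e^{\kappa L}F$ is nondecreasing, so
\begin{equation}\label{mono}
e^{\kappa L(\lambda)}\,\frac{\cA(\lambda)}{\theta(\lambda)}\le\frac{1}{\theta(0)}\ .
\end{equation}
The part of a ray with $L\ge s$ is either empty or of the form $\lambda\le\lambda_s$, with $L(\lambda_s)=s$. Because $F'\ge\cA$,
\begin{equation}
\int_{\lambda\le\lambda_s}\cA\,d\lambda\le F(\lambda_s)\le e^{-\kappa s}F(0).
\end{equation}
Integration over $B$ proves Eq.~\eqref{tail}.

\paragraph{The Region Covered.} In the cases of most interest, the rays sweep out everything visible from the screen. Suppose that spacetime is globally hyperbolic, and that the leaves are level sets of a smooth function $u_0$ on $\cS$ with $du_0\ne0$. We consider two cases.
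\begin{itemize}
\item[(a)] $\cS$ is a spacelike Cauchy surface, and the spatial part of $k$ points toward decreasing $u_0$. Set $W=I^-(\cS)$.
\item[(b)] $\cS$ is the timelike boundary of an open set $O$, and $k$ points out of $O$. The function $u_0$ is the restriction of a time function, and $u_0^{-1}([t_1,t_2])$ is compact for all $t_1,t_2$. Set $W=O\cap I^-(\cS)$.
\end{itemize}
For $x\in W$, define
\begin{equation}\label{arrival}
u(x)=\min\{u_0(y):\ y\in J^+(x)\cap\cS\}.
\end{equation}
The minimum exists in case (a) because $J^+(x)\cap\cS$ is compact. In case (b) this set is closed, and $u_0$ is proper and bounded below on it. We call a minimizer $y$ an \emph{arrival point} of $x$.

The open set $I^+(x)$ cannot meet the leaf through $y$, since otherwise $u_0$ could be lowered. A causal curve joining a point to a spacelike submanifold can be deformed to a timelike one, unless it is a normal null geodesic with no focal point in its interior \cite[Thm.~10.51]{ONeill}. Hence $x$ is joined to $y$ by such a geodesic, which we call an \emph{arrival ray}.

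Its tangent at $y$ is along $k$, and not along the other null normal $l$. In case (b), a ray arriving from outside $O$ would have crossed $\cS$ at an earlier time. In case (a), suppose the tangent were $l$. Since $l\cdot\nabla u_0>0$, the vector $-\nabla u_0$ would point into the future light cone of a slightly earlier point of the ray, again contradicting minimality.

Finally, focal points are critical values of $\Phi$, and have zero volume by Sard's theorem. We conclude that \emph{$\Omega$ contains almost every point of $W$ that has an arrival point in $B$}.

\paragraph{A Bound at Fixed Time.} Remain in case (a) or (b), and let $\Sigma\subset W$ be an acausal spacelike hypersurface with metric $q_{ab}$ and extrinsic curvature $K_{ab}$. Following Ref.~\cite{HW}, define the Hubble rate transverse to a unit vector $\nu$ by
\begin{equation}
H(x,\nu)=\frac1nK_{ab}\,(q^{ab}-\nu^a\nu^b),
\end{equation}
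and let $H_+(x)=\max_\nu H(x,\nu)$.
\begin{quote}
\textbf{SEB}: Let $U\subset\Sigma$ be a compact region with piecewise smooth boundary, whose arrival points lie in $B$. Then
\begin{equation}\label{SEB}
\left(\int_Ue^{\kappa\Delta\phi/2}\right)^2\le(D-1)\,\cV\left(\int_UH_++\frac{\Area(\partial U)}{D-2}\right).
\end{equation}
\end{quote}
Every quantity here is determined by data on $U$ and $B$.

\paragraph{Proof of the SEB.} On an arrival ray, write $k=\omega(N_\Sigma+\nu)$ at $\Sigma$, where $N_\Sigma$ is the future unit normal. Thus $\omega$ is the redshift factor between $\Sigma$ and the screen. Appendix~\ref{app} shows that almost every $x\in U$ has a unique arrival ray, on which it is not a focal point, and that
\begin{equation}\label{mean}
\int_U\frac{\theta}{\omega}\le n\int_UH(x,\nu)+\Area(\partial U).
\end{equation}
For smooth wavefronts this follows from the divergence theorem, since $\theta/\omega=nH+\Div\nu$. The appendix verifies that creases in the wavefronts contribute with the favorable sign.

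Let $\pi$ carry a point of $\cS$ along its ray to $\Sigma$. Contracting Eq.~\eqref{jac} with $k$ shows that $\pi$ has Jacobian $\cA/\omega$. A ray meets $\Sigma$ at most once, so the map from $x$ to its arrival point $y(x)$ is injective. Changing variables gives
\begin{equation}\label{flux}
\int_U\frac{\omega}{\cA\,\theta(y(x))}\le\int_B\frac{dS}{\theta}=\frac{n+1}{n}\,\cV .
\end{equation}
Meanwhile, Eq.~\eqref{mono} implies
\begin{equation}
e^{\kappa\Delta\phi(x)}\le\frac{\theta(x)}{\omega}\cdot\frac{\omega}{\cA\,\theta(y(x))}\ .
\end{equation}
Take the square root and integrate over $U$. The Cauchy--Schwarz inequality, with Eqs.~\eqref{mean} and \eqref{flux}, gives Eq.~\eqref{SEB}.

\section{Example: localized experiments and naked singularities}\label{sec:local}

In this section and the next we set $D=4$, so that $\kappa=4\sqrt{3\pi}$.

Enclose an experiment in a sphere of area $4\pi R^2$, whose history is a screen of type (b). Suppose that near the sphere the metric is $-f\,dt^2+dr^2/f+r^2d\Omega^2$ with $f(r)>0$, as for Schwarzschild. The interior may be asymmetric, time dependent and strongly curved, and it may contain black holes. Let $B$ be an interval of duration $T$ in the coordinate $t$. Then $\theta=2\sqrt f/R$ and $dS=R^2\sqrt f\,dt\,d\Omega$, so $f$ cancels and $\cV=\frac{4\pi}{3}R^3T$.

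Suppose that $\Delta\phi\ge s$ throughout a region $E$, whose earliest signals reach the sphere during this interval. The VEB requires
\begin{equation}\label{lab}
\frac{4\pi}{3}R^3\,T\ \ge\ e^{4\sqrt{3\pi}\,s}\,\Vol(E).
\end{equation}
For the excursion to be resolved in an effective theory with cutoff length $\ell$, it is natural to demand $\Vol(E)\ge\ell^4$. Then
\begin{equation}
s\le\frac{1}{4\sqrt{3\pi}}\log\frac{4\pi R^3T}{3\ell^4}\ .
\end{equation}
A large excursion therefore needs an exponentially large apparatus or an exponentially long observation.

We next test the VEB on the spacetime that defeats the area bound of Ref.~\cite{HW}. This is the static solution \cite{Buchdahl}
\begin{equation}
ds^2=-f^\beta dt^2+f^{-\beta}dr^2+r^2f^{1-\beta}d\Omega^2,\qquad \phi=\sqrt{\frac{1-\beta^2}{16\pi}}\,\log f,
\end{equation}
with $f=1-2m/r$ and $|\beta|<1$. It has a naked singularity at $r=2m$. The sphere area $A=4\pi r^2f^{1-\beta}$ increases with $r$, so any tube $r=R$ is a screen with $\theta>0$. Its rays sweep out the whole interior.

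The point at radius $r_s$ has displacement $s$, where
\begin{equation}
\kappa s=\sqrt{3(1-\beta^2)}\,\log\frac{f(R)}{f(r_s)}\ .
\end{equation}
For an interval of duration $T$, the volume in Eq.~\eqref{tail} is $T\int_{2m}^{r_s}A\,dr$. At large $s$ this is proportional to
\begin{equation}
f(r_s)^{2-\beta}\propto e^{-p\kappa s},\qquad p=\frac{2-\beta}{\sqrt{3(1-\beta^2)}}\ .
\end{equation}
Since $(2-\beta)^2-3(1-\beta^2)=(2\beta-1)^2$, we have $p\ge1$, as the VEB demands. The exponent is attained at $\beta=1/2$, which is the dimensional reduction of the static Kaluza--Klein bubble.

In this example $\Delta\phi$ is unbounded although $\cV$ is finite. Data on the screen therefore cannot bound the excursion pointwise.

\section{Example: large-field inflation}\label{sec:inflation}

\subsection{Homogeneous case and optimality}

Consider the metric $ds^2=-dt^2+a(t)^2d\vec x^{\,2}$ on a torus, with one canonical scalar. Take the screen to be the slice $t=t_f$, of volume $V_f$, foliated by parallel planes. Then $\theta=2H_f$, the region $\Omega$ is the entire past, and
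\begin{equation}\label{Vcosmo}
\cV=\frac{V_f}{3H_f}\ .
\end{equation}

For $0<\alpha\le1$, the power law $a^3\propto t^{1/\alpha^2}$ is a solution with an exponential potential, which vanishes at $\alpha=1$. From $\dot H=-4\pi\dot\phi^2$ we get $e^{\alpha\kappa\Delta\phi}=(t_f/t)^2$, while $\cV=\alpha^2V_ft_f$. For $\alpha<1$,
\begin{equation}
\int_\Omega d^4x\sqrt{-g}\;e^{\alpha\kappa\Delta\phi}=V_f\int_0^{t_f}\left(\frac{t}{t_f}\right)^{1/\alpha^2-2}dt=\frac{\cV}{1-\alpha^2}\ .
\end{equation}
Thus Eq.~\eqref{moment} is saturated for every $\alpha$, with de Sitter space supplying $\alpha=0$. At $\alpha=1$ the integral diverges, so the range of $\alpha$ cannot be extended.

Equation~\eqref{tail} is also optimal for each $s$. Any positive function $H(\phi)$ defines a solution through \cite{SB}
\begin{equation}
\dot\phi=-\frac{\partial_\phi H}{4\pi},\qquad V=\frac{3H^2}{8\pi}-\frac{(\partial_\phi H)^2}{32\pi^2}\ .
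\end{equation}
Put $\phi(t_f)=0$ and take $H=H_fe^{\kappa\phi/2}$ for $\phi\le s$. Beyond this, let $H$ rise smoothly to a maximum at $\phi=s+\delta$, of height at most $H_fe^{\kappa(s+\delta)/2}$. While $\phi\le s$ we have $H\propto a^{-3}$, so the spatial volume at $\phi=s$ is $V_fe^{-\kappa s/2}$. Further in the past, the field approaches the maximum and $a\to0$. Using $a^3dt=d(a^3)/3H$,
\begin{equation}
\Vol\{\Delta\phi\ge s\}\ge\frac{V_f\,e^{-\kappa s/2}}{3H_f\,e^{\kappa(s+\delta)/2}}=\cV\,e^{-\kappa s}\,e^{-\kappa\delta/2}.
\end{equation}
This approaches the bound as $\delta\to0$. Both constructions work in any dimension, with $a^{n+1}$ in place of $a^3$, $\dot\phi=-n\,\partial_\phi H/8\pi$, and $V=n(n+1)H^2/16\pi-\dot\phi^2/2$.

\subsection{Inflation without symmetry}

\paragraph{Assumptions.} Let $\Sigma_i$ and $\Sigma_f$ be spacelike Cauchy slices, with $\Sigma_i\subset I^-(\Sigma_f)$. As in Ref.~\cite{HW}, we take $\Sigma_f$ to be flat, with uniform Hubble rate $H_f>0$. We first suppose that it is a torus. Nothing is assumed about the geometry of $\Sigma_i$, or about the evolution in between, beyond Eq.~\eqref{ray}.

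\paragraph{Definitions.} Let $V_i$ and $V_f$ be the volumes of the slices, and let $\langle\cdot\rangle$ denote the volume average on $\Sigma_i$. We measure $\Delta\phi$ from the set $\phi(\Sigma_f)$, and put
\begin{equation}
H_i=\langle H_+\rangle,\qquad \Delta N_{\rm vol}=\frac13\log\frac{V_f}{V_i},\qquad \Delta N(x)=\log\omega(x).
\end{equation}
The last quantity is the redshift definition of e-folds used in Ref.~\cite{HW}.

\paragraph{Statement of the Bounds.} We claim that
\begin{align}
\left\langle e^{4\sqrt\pi\,\Delta\phi-\Delta N}\right\rangle&\le\frac{\langle H(x,\nu)\rangle}{H_f}\le\frac{H_i}{H_f}\ ,\label{cosmo1}\\
2\log\left\langle e^{2\sqrt{3\pi}\,\Delta\phi}\right\rangle&\le3\Delta N_{\rm vol}+\log\frac{H_i}{H_f}\ .\label{cosmo2}
\end{align}

\paragraph{Proof.} Pass to the universal cover and take $u_0$ to be a Cartesian coordinate on $\Sigma_f$. This is a screen of type (a). Deck transformations shift $u_0$ by constants, so the arrival rays are periodic. Let $U$ be a block of $j^3$ fundamental domains of $\Sigma_i$, and let $B=J^+(U)\cap\Sigma_f$. The future of one fundamental domain meets $\Sigma_f$ in a compact set. Hence $B$ has volume $j^3V_f+O(j^2)$, while $\Area(\partial U)=O(j^2)$. Dividing the SEB by $j^6V_i^2$ and sending $j\to\infty$ gives Eq.~\eqref{cosmo2}.

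On each arrival ray, the FEB gives $\theta(x)\ge2H_fe^{4\sqrt\pi\Delta\phi}$. Substituting this in Eq.~\eqref{mean}, dividing by $j^3V_i$ and taking the same limit gives Eq.~\eqref{cosmo1}.

\paragraph{Comparison with the FEB.} Assuming mean convexity, Ref.~\cite{HW} finds one ray on an observer's past light cone for which
\begin{equation}\label{old}
4\sqrt\pi\,\Delta\phi\le\Delta N+\log\frac{H(x,\nu)}{H_f}\ .
\end{equation}
Equation~\eqref{cosmo1} shows, without that assumption, that Eq.~\eqref{old} holds on the arrival rays of a set of positive volume. It also constrains the rest of the slice. By Markov's inequality, the fraction of $\Sigma_i$ on which
\begin{equation}
4\sqrt\pi\,\Delta\phi\ge\Delta N+\log\frac{H_i}{H_f}+c
\end{equation}
is at most $e^{-c}$.

Equation~\eqref{cosmo2} goes further by making no reference to light rays. It is saturated by the solution $a^3\propto t$. For homogeneous slow roll, where the redshift is known, Eq.~\eqref{cosmo1} is the stronger of the two.

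\paragraph{Other Final Slices.} If $\Sigma_f=\mathbb R^3$, the same proof applies directly to any compact patch $U\subset\Sigma_i$ with piecewise smooth boundary. Then $V_i$ is the volume of $U$, $V_f$ is the volume of $J^+(U)\cap\Sigma_f$, and one adds $\Area(\partial U)/2V_i$ to the averaged initial Hubble rates.

Flatness is also inessential for Eq.~\eqref{cosmo2}. It holds for arbitrary data on a torus whose coordinate planes, in one direction, have $\theta>0$. One need only define $1/H_f$ as the average of $2/\theta$ over $\Sigma_f$.

\subsection{Applications to the landscape}

A bound on one ray says little when the initial slice samples many field values, because it is satisfied as soon as one of them lies near the final vacuum. Equation~\eqref{cosmo2} constrains their distribution. The fraction of the initial volume at distance $s$ or more from the final field values is at most
\begin{equation}
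\sqrt{H_i/H_f}\;\exp\left(\tfrac32\Delta N_{\rm vol}-2\sqrt{3\pi}\,s\right).
\end{equation}

The VEB also dispenses with $H_i$, about which observations say little. Suppose the fields were at distance at least $s$ from their final values in some region of four-volume $\ell^4$, at any earlier time. By Eqs.~\eqref{tail} and \eqref{Vcosmo}, the future of that region occupies a volume
\begin{equation}
V_f\ge3H_f\,\ell^4\,e^{4\sqrt{3\pi}\,s}
\end{equation}
on the final slice. This holds for every expansion history, including those in which the logarithm in Eq.~\eqref{old} dominates $\Delta N$.

\section{Quantum effects}\label{sec:quantum}

We now let the other matter be quantum, while the metric and the moduli remain classical. We work at leading order in the semiclassical expansion. The quantum expansion \cite{QFC} is
\begin{equation}
\Theta=\theta+\xi,\qquad \xi=\frac{4S_{\rm mat}'}{\cA}\ ,
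\end{equation}
where $S_{\rm mat}'$ is the shape derivative of the matter entropy along the ray.

Reference~\cite{HW} proposed a quantum FEB, namely Eq.~\eqref{FEB} with $\Theta$ in place of $\theta$, based on a strengthened quantum focusing conjecture. That conjecture has since been found to fail for four-dimensional conformal field theories (CFTs) \cite{FR}, and the original quantum focusing conjecture has a brane-world counterexample \cite{ST}. We will use instead the conformal quantum null energy condition (QNEC) of Koeller and Leichenauer \cite{KL}. In our notation it reads
\begin{equation}\label{cqnec}
8\pi\langle T^{\rm other}_{kk}\rangle\ge\xi'+\frac{n+2}{n}\,\theta\,\xi .
\end{equation}
For a CFT in odd $D$, on the Weyl image of a null plane, this follows from the flat space QNEC \cite{CF}. Even dimensions require anomaly terms. For general matter and congruences, Eq.~\eqref{cqnec} is an assumption.

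\paragraph{The Quantum VEB.} Combining Eq.~\eqref{cqnec} with the Raychaudhuri equation gives
\begin{equation}\label{qray}
\Theta'\le-\frac{\theta^2}{n}-\frac{n+2}{n}\,\theta\xi-8\pi|\phi'|^2=\theta\Theta-\frac{n+1}{n}\left(\Theta^2-\xi^2\right)-8\pi|\phi'|^2 .
\end{equation}
Define $F$, $v$ and $\cV$ as before, but with $\Theta$ in place of $\theta$. The second relation in Eq.~\eqref{Fprime} is unchanged, and the first becomes
\begin{equation}
F'=\frac{n}{n+1}\,\cA\,\frac{\theta\Theta-\Theta'}{\Theta^2}\ge\cA\left(1-\frac{\xi^2}{\Theta^2}+v^2\right).
\end{equation}
The term linear in $\xi$ has cancelled. Suppose that Eq.~\eqref{cqnec}, $\Theta>0$ and $|\xi|\le\epsilon\Theta$ hold along the rays, for some $\epsilon<1$. The proof of Section~\ref{sec:main} then goes through with $1-\alpha^2$ replaced by $1-\epsilon^2-\alpha^2$. It yields
\begin{equation}
\Vol\{x\in\Omega:\Delta\phi\ge s\}\le\frac{\cV\,e^{-\sqrt{1-\epsilon^2}\,\kappa s}}{1-\epsilon^2},\qquad
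\int_\Omega d^Dx\sqrt{-g}\;e^{\alpha\kappa\Delta\phi}\le\frac{\cV}{1-\epsilon^2-\alpha^2}\ ,
\end{equation}
the latter for $0\le\alpha<\sqrt{1-\epsilon^2}$.

\paragraph{Failure of the Quantum FEB.} There is no such cancellation for the FEB. Take $D=3$ and the single-field flat cosmology $a\propto t$. Its planar congruences have $8\pi\phi'^2=\theta^2/n$, so they saturate Eq.~\eqref{FEB}. This spacetime is conformal to all of Minkowski space. If $x^+$ is the flat affine parameter, then $d\lambda=a^2dx^+$ and $\cA=a^n$.

Add a CFT, and absorb the area term of its entropy into Newton's constant, as prescribed in Ref.~\cite{HW}. There is no Weyl anomaly, so both $\langle T_{kk}\rangle$ and $\xi$ vanish in the conformal vacuum. Now perturb the state to $|0\rangle+\eta\,\tilde T_{++}(h)|0\rangle$, where $\tilde T$ is the flat space stress tensor. Choose the real test function $h$ so that $\langle\tilde T_{++}\rangle$ is nonzero at order $\eta$ somewhere on the ray.

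The vacuum modular Hamiltonian of a cut $x^+=X(y)$ is $2\pi\int d^ny\int_X^\infty dx^+(x^+-X)\,\tilde T_{++}$ \cite{CTT}. To first order, the change in entropy equals the change in modular energy \cite{BCHM}, so
\begin{equation}
\xi=-8\pi\,a^{-n-2}\int_X^\infty dx^+\langle\tilde T_{++}\rangle+O(\eta^2).
\end{equation}
Because $T_{kk}=a^{-n-4}\tilde T_{++}$, this saturates Eq.~\eqref{cqnec} at order $\eta$. There is no shear in $D=3$, so Eq.~\eqref{qray} is saturated at the same order in the backreacted geometry. It can be rearranged as
\begin{equation}
-(\log\Theta)'=\kappa_0|\phi'|+\frac{1}{\Theta}\left(\frac{\Theta}{\sqrt n}-\sqrt{8\pi}\,|\phi'|\right)^2+\xi+O(\eta^2).
\end{equation}
The bracket vanishes on the background, so its square is $O(\eta^2)$. On a compact segment $\phi$ remains monotonic, and therefore
\begin{equation}
\log\frac{\Theta_1}{\Theta_2}=\kappa_0\,d(X_1,X_2)+\int_{\lambda_1}^{\lambda_2}\xi\,d\lambda+O(\eta^2).
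\end{equation}
Choose a segment on which the order $\eta$ part of $\xi$ has no zeros, and choose the sign of $\eta$ to make it negative. The quantum FEB is then violated for sufficiently small $|\eta|$.

\section{Discussion}\label{sec:disc}

We have shown that data on an expanding screen control the distribution of field values behind it, with optimal constants. An excursion bound in terms of endpoint data thus exists without cosmic censorship, provided that it bounds volumes. Large excursions are allowed, even infinite ones, but they occupy exponentially little spacetime. In this respect Eq.~\eqref{moment} resembles the Moser--Trudinger inequality, with gravitational focusing taking the place of a bound on gradient energy.

Several questions remain. Equation~\eqref{lab} involves the observation time as well as the radius, so it does not establish the conjecture of Ref.~\cite{DF}, which refers to spatial size alone. Removing $T$ would require control of the time dilation inside the apparatus.

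Like the FEB, our bounds assume that the scalars contribute at least $|\phi'|^2$ to the null energy. If higher-derivative terms reduce this to $c\,|\phi'|^2$ for some constant $c>0$, the classical bounds hold with $\kappa$ and $\kappa_0$ multiplied by $\sqrt c$. We have no result when no such constant exists.

Finally, the quantum VEB is conditional on Eq.~\eqref{cqnec}, and it does not include fluctuations of the moduli themselves. A version that bounded the probability of a large excursion would be needed for applications to eternal inflation.

\appendix

\section{The mean expansion of the arrival rays}\label{app}

Here we prove Eq.~\eqref{mean}. The function $u$ of Eq.~\eqref{arrival} is not smooth where arrival rays meet. We handle this with one-sided second derivative bounds, as is done for event horizons in Ref.~\cite{CDGH}. We use two standard facts. A continuous function that is touched from above at every point by smooth functions with locally uniform $C^2$ bounds is locally semiconcave. A semiconcave function is locally Lipschitz and, by Alexandrov's theorem, twice differentiable almost everywhere.

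\paragraph{Semiconcavity.} Let $x=\Phi(y,\lambda_x)$, where $y$ is an arrival point of $x$. Choose a curve $y(\tau)$ in $\cS$ through $y$ with $u_0(y(\tau))=\tau$. For small $b>0$, put $c(\tau)=\Phi(y(\tau),\lambda_x+b)$. In both cases (a) and (b) we have $k\cdot\dot c=k\cdot\dot y<0$. Thus $c$ crosses the future light cone of $x$ transversally, inside a convex normal neighborhood.

By the implicit function theorem, there is a smooth function $w$ near $x$ such that $c(w(z))$ lies on the future light cone of $z$. There is then a causal curve from $z$ to $y(w(z))$. Hence
\begin{equation}\label{support}
u\le w,\qquad u(x)=w(x),\qquad \partial_\mu w(x)=\frac{k_\mu}{k\cdot\dot y}\ .
\end{equation}
In particular $u$ is upper semicontinuous. The arrival points of a compact set $C\subset W$ therefore lie in a compact set $C'\subset\cS$. Since the causal relation is closed, $u$ is also lower semicontinuous.

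The arrival rays of $C$ stay in the compact set $J^+(C)\cap J^-(C')$, which every past-inextendible causal curve leaves. Consequently the pairs $(y,\lambda_x)$ form a compact subset of the domain of $\Phi$. The functions $w$ can thus be chosen with uniform $C^2$ bounds, and with gradients along $\Sigma$ bounded away from zero. From now on we restrict $u$ to $\Sigma$ and let $\nabla$ be the connection of $q_{ab}$. We have shown that $u$ is semiconcave near $U$, and that $|\nabla u|\ge c_0>0$ wherever the gradient exists.

\paragraph{Comparison of Expansions.} Let $x\in U$ be a point where $u$ is twice differentiable. Equation~\eqref{support} forces $\nu=-\nabla u/|\nabla u|$, so the arrival ray is unique. Define
\begin{equation}
\Div\nu=-\frac{(q^{ab}-\nu^a\nu^b)\nabla_a\nabla_bu}{|\nabla u|}\ .
\end{equation}
The map $\pi$ is smooth, because null rays cross $\Sigma$ transversally. Focal points on $\Sigma$ are critical values of $\pi$, so by Sard's theorem we may assume that $x$ is not one.

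Then $\pi$ has a local inverse, and $\tilde w=u_0\circ\pi^{-1}$ is a smooth function touching $u$ from above at $x$. Its level set through $x$ is the cross section of the congruence by $\Sigma$. Since $\nabla\tilde w=\nabla u$ and $\nabla^2\tilde w\ge\nabla^2u$ at $x$,
\begin{equation}\label{pointwise}
\frac{\theta}{\omega}=nH(x,\nu)-\Div\frac{\nabla\tilde w}{|\nabla\tilde w|}\le nH(x,\nu)+\Div\nu .
\end{equation}

\paragraph{Integration.} Mollify $u$ in charts, using a partition of unity. This gives smooth functions $u_j$ whose Hessians are bounded above uniformly in $j$, and whose first and second derivatives converge almost everywhere to those of $u$. For $\delta>0$, set
\begin{equation}
Y_j=-\frac{\nabla u_j}{\sqrt{|\nabla u_j|^2+\delta^2}},\qquad
\Div Y_j=-\frac{(q^{ab}-Y_j^aY_j^b)\nabla_a\nabla_bu_j}{\sqrt{|\nabla u_j|^2+\delta^2}}\ .
\end{equation}
Because $|Y_j|\le1$, the divergence theorem gives $\int_U\Div Y_j\le\Area(\partial U)$. The Hessian bound makes $\Div Y_j$ bounded below, uniformly in $j$, so Fatou's lemma lets us send $j\to\infty$. The limiting integrand is bounded below uniformly in $\delta$, because $|\nabla u|\ge c_0$. A second application of Fatou's lemma, as $\delta\to0$, yields
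\begin{equation}
\int_U\Div\nu\le\Area(\partial U).
\end{equation}
Together with Eq.~\eqref{pointwise}, this proves Eq.~\eqref{mean}.

\end{document}
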